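\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{expl}[prop]{Example}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\numberwithin{equation}{section}

\title[Essential dimension of isogenies: a short proof]{A short proof of the essential dimension bound for isogenies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Koll\'ar--Zhuang lower bound for the essential dimension of an isogeny, and hence of the incompressibility of multiplication by $m\geq 2$ on an abelian variety. An invariant $1$-form takes the place of the theory of rational curves, and a congruence for binomial coefficients takes the place of equivariant intersection theory.
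\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $0$. All varieties are irreducible and quasi-projective over $k$. Following \cite{BR97}, the {\it essential dimension} $\ed(f)$ of a dominant, generically finite map $f\colon X\to X'$ measures how many parameters are needed to define $f$. It is the least transcendence degree over $k$ of a subfield $K_0\subset k(X')$ such that $k(X)\cong k(X')\otimes_{K_0}L_0$ for some finite extension $L_0/K_0$. Thus $\ed(f)\leq\dim X$, and $f$ is {\it incompressible} when equality holds.

Our aim is a simpler proof of two theorems of Koll\'ar and Zhuang. The first settles the incompressibility part of a conjecture of Brosnan \cite[Conjecture 6.1]{FS22}.

\begin{thm}[{\cite[Theorem 1]{KZ26}}]\label{thm:mult}
For $m\geq 2$, multiplication by $m$ on any abelian variety is incompressible.
\end{thm}

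Earlier, Fakhruddin and Saini \cite{FS22} had obtained partial results, and Farb, Kisin and Wolfson \cite{FKW24} had treated multiplication by a sufficiently large prime $p$. These papers use reduction modulo $p$ and concern the stronger property of $p$-incompressibility, which is not considered in this note.

The second theorem applies to all isogenies. For a finite abelian group $G$, write $\rank_p(G)=\dim_{\bF_p}G/pG$. This is also the largest $r$ such that $G$ contains $(\bZ/p)^r$.

\begin{thm}[{\cite[Theorem 2]{KZ26}}]\label{thm:main}
Given an isogeny $\alpha\colon A\to A'$ of abelian varieties, one can find an abelian subvariety $B\subset A$ for which
\[
\ed(\alpha)\geq \dim A-\dim B+\tfrac{p-1}{p}\rank_p\bigl(\ker(\alpha)\cap B\bigr)
\]
holds for all primes $p$.
\end{thm}

To deduce Theorem~\ref{thm:mult}, take a prime $p\mid m$. The group $\ker(\alpha)\cap B$ is then $(\bZ/m)^{2\dim B}$, so the last term is $\frac{2(p-1)}{p}\dim B\geq\dim B$.

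The only earlier proof of Theorem~\ref{thm:main} known to us is that of \cite{KZ26}, and we keep its overall plan. One first finds $B$ and an action of $\ker(\alpha)\cap B$ on a variety with $\chi(\cO)=1$, and then bounds the rank of a group acting on such a variety. Both steps are done differently here.

For the first step, Koll\'ar and Zhuang prove that a rational image of $A$, under a map with connected fibers, has rationally connected Albanese fibers. This rests on the maximal rationally connected fibration, the theorem of Graber, Harris and Starr \cite{GHS03}, and a structure theorem for non-uniruled images of $A$. In Section~\ref{sec:forms} we observe instead that a single regular differential form on the image confines the fibers to translates of a smaller abelian subvariety. So a minimal choice of $B$ leaves no forms at all.

For the second step, they build on \cite{Hau19,Xu20}. They represent Chern numbers by invariant $0$-cycles, use Hirzebruch--Riemann--Roch and the denominators of the Todd classes to find a small orbit, and let its stabilizer act on a tangent space. (See \cite{Dol25} for an account of this bound and \cite{Hau26} for further results using Chern numbers.) In Section~\ref{sec:groups} we write $\chi(\cO)$ as a sum over the characters of the group and check directly that the sum is divisible by $p$ if the rank is too large.

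Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. No result of \cite{KZ26} is used. Besides resolution of singularities and the basic properties of abelian varieties, we need three textbook facts.
\begin{enumerate}
\item[(a)] Hodge symmetry: $h^i(Y,\cO_Y)=h^0(Y,\Omega^i_Y)$ for $Y$ smooth and projective.
\item[(b)] If $D_1,\dots,D_s$ are Cartier divisors on a projective variety $W$, then $\chi\bigl(W,\cO_W(\sum_j x_jD_j)\bigr)$ is a polynomial in $x\in\bZ^s$ of degree $\leq\dim W$; see \cite[Chapter I, \S1]{Kle66}.
\item[(c)] The quotient of a smooth variety by a finite group has rational singularities; see \cite[Proposition 5.13]{KM98}.
\end{enumerate}

Section~\ref{sec:other} is not needed for the main theorems. It shows that the same computation sharpens Theorem~\ref{thm:main} and answers a question of Loginov \cite{Log26} in the case of $p$-groups.

\section{Forms on images of abelian varieties}\label{sec:forms}

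The following is all we need to know about rational maps from an abelian variety. Its proof ends with the classical way of generating an abelian subvariety by sums of subvarieties.

\begin{prop}\label{prop:forms}
Let $f\colon A\dashrightarrow Y$ be a dominant rational map from an abelian variety to a smooth projective variety, and let $U\subset A$ be a dense open set on which $f$ is a smooth morphism. Suppose that $H^0(Y,\Omega_Y^i)\neq0$ for some $i>0$. Then there is an abelian subvariety $C\subsetneq A$ such that each irreducible component of each fiber of $f|_U$ lies in a translate of $C$.
\end{prop}

\begin{proof}
Pull back a nonzero regular $i$-form from $Y$. Since $f$ is defined outside a subset of codimension $\geq2$, we get a nonzero regular form $\omega$ on $A$, and such a form is translation invariant. Choose invariant vector fields $v_2,\dots,v_i$ such that the invariant $1$-form
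\[
\eta:=\omega(\,\cdot\,,v_2,\dots,v_i)
\]
is nonzero. As $\omega$ comes from $Y$, the form $\eta$ kills $\ker(df)$. So it restricts to zero on the fibers of $f|_U$.

Call a closed subvariety $Z\subset A$ {\it null} if the restriction of $\eta$ to $Z$ vanishes at the generic point. If $Z$ is null, so are $-Z$ and the translates of $Z$. If $Z_1$ and $Z_2$ are null, so is $Z_1+Z_2$. Indeed, the addition map $Z_1\times Z_2\to Z_1+Z_2$ is generically smooth, and it pulls $\eta$ back to $\pr_1^*\eta+\pr_2^*\eta=0$.

Among the null subvarieties through $0$, let $C$ have the largest dimension. For any null $Z$ through $0$ we have $C\subset C+Z$, hence $C+Z=C$ and $Z\subset C$. Taking $Z=C$ and $Z=-C$ shows that $C$ is an abelian subvariety, and $C\neq A$ because $\eta\neq0$. Finally, the closure of a component of a fiber of $f|_U$ is null, so a translate of it is contained in $C$.
\end{proof}

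\section{Actions of elementary abelian $p$-groups}\label{sec:groups}

The next bound is the case of \cite[Corollary 9]{KZ26} that is relevant to isogenies. Our proof starts from the usual eigensheaf decomposition of an abelian cover, as in \cite[\S3]{EV92} and \cite{Par91}. The action is only required to be birational.

\begin{prop}\label{prop:rank}
Let $Y$ be a smooth projective variety of dimension $n$, and $p$ a prime not dividing $\chi(Y,\cO_Y)$. If $(\bZ/p)^r$ acts faithfully on $k(Y)$ by $k$-automorphisms, then $n\geq\frac{p-1}{p}r$.
\end{prop}

\begin{proof}
Let $K\subset k(Y)$ be the fixed field. By Kummer theory, $k(Y)=K(u_1,\dots,u_r)$ with $h_i:=u_i^p\in K$, and the monomials
\[
u^a=u_1^{a_1}\cdots u_r^{a_r},\qquad a\in\{0,\dots,p-1\}^r,
\]
form a $K$-basis of eigenvectors with distinct characters. Choose a smooth projective model $W$ of $K$ on which the zeros and poles of all the $h_i$ lie in a simple normal crossing divisor $D_1+\dots+D_s$. Let $\pi\colon X\to W$ be the normalization of $W$ in $k(Y)$.

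Near any point of $W$, each $h_i$ is a unit times a monomial in suitable local coordinates $t_1,\dots,t_n$. Units have $p$th roots \'etale locally. So $X$ is \'etale locally a finite quotient of the smooth variety obtained by adjoining $t_1^{1/p},\dots,t_n^{1/p}$. By (c), $X$ has rational singularities. Since $X$ is birational to $Y$, it follows that
\[
\chi(Y,\cO_Y)=\chi(X,\cO_X)=\chi(W,\pi_*\cO_X).
\]

Define integral linear forms $\ell_j(a):=\sum_i a_i\ord_{D_j}(h_i)$. For $\varphi\in K^*$, the element $\varphi u^a$ is integral over an open subset of $W$ exactly when its $p$th power $\varphi^ph^a$ is regular there, that is, when $\operatorname{div}(\varphi)+\sum_j\lfloor\ell_j(a)/p\rfloor D_j\geq0$ there. Splitting $\pi_*\cO_X$ into eigensheaves therefore gives
\[
\pi_*\cO_X\cong\bigoplus_{a}\cO_W\Bigl(\sum_j\lfloor\ell_j(a)/p\rfloor D_j\Bigr).
\]
With $P(x):=\chi\bigl(W,\cO_W(\sum_jx_jD_j)\bigr)$, we obtain
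\begin{equation}\label{eq:sum}
\chi(Y,\cO_Y)=\sum_{a\in\{0,\dots,p-1\}^r}P\bigl(\lfloor\ell_1(a)/p\rfloor,\dots,\lfloor\ell_s(a)/p\rfloor\bigr).
\end{equation}
By (b), $P$ is a polynomial of degree $\leq n$. If $pn<(p-1)r$, then the right hand side is divisible by $p$ by Lemma~\ref{lem:sum} below, contrary to the hypothesis.
\end{proof}

The lemma is a variant of the summation in the proof of the Chevalley--Warning theorem. Binomial coefficients have been used before in arguments of this kind; see for instance \cite{Wil06}.

\begin{lem}\label{lem:sum}
Let $P$ be an integer-valued polynomial on $\bZ^s$ of degree $\leq n$, and let $\ell_1,\dots,\ell_s\colon\bZ^r\to\bZ$ be linear. If $pn<(p-1)r$, then the sum in \eqref{eq:sum} is divisible by $p$.
\end{lem}

\begin{proof}
By Newton interpolation, an integer-valued polynomial of degree $\leq N$ is a $\bZ$-linear combination of products $\prod_j\binom{x_j}{d_j}$ with $\sum_jd_j\leq N$. We also need Lucas's congruence
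\begin{equation}\label{eq:lucas}
\binom{\lfloor x/p\rfloor}{d}\equiv\binom{x}{pd}\pmod p\qquad(x\in\bZ,\ d\geq0).
\end{equation}
To see it, write $x=py+z$ with $0\leq z<p$ and compare the coefficients of $t^{pd}$ in the identity $(1+t)^x=(1+t^p)^y(1+t)^z$ in $\bF_p[[t]]$.

Expand $P$ in binomial coefficients and apply \eqref{eq:lucas} with $x=\ell_j(a)$. This shows that the summand in \eqref{eq:sum} is congruent modulo $p$ to $Q(a)$, where $Q$ is an integer-valued polynomial on $\bZ^r$ of degree $\leq pn$. Now expand $Q$. In each product $\prod_i\binom{a_i}{c_i}$ that occurs we have $\sum_ic_i\leq pn<(p-1)r$, so $c_i<p-1$ for some $i$. For this $i$,
\[
\sum_{a_i=0}^{p-1}\binom{a_i}{c_i}=\binom{p}{c_i+1}\equiv0\pmod p.
\]
Hence $\sum_aQ(a)\equiv0\pmod p$.
\end{proof}

\begin{expl}
Take $p=r=2$, $W=\bP^1$, $h_1=t$ and $h_2=t-1$. Then $X$ is a conic, the eigensheaves are $\cO$ and three copies of $\cO(-1)$, and \eqref{eq:sum} reads $1=1+0+0+0$. Here $pn=(p-1)r$, so the inequality in Lemma~\ref{lem:sum} has to be strict.
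\end{expl}

\section{The lower bound for isogenies}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $G:=\ker(\alpha)$ and $e:=\dim A-\ed(\alpha)$. Call an abelian subvariety $B\subset A$ {\it admissible} if there is a dominant, $(G\cap B)$-equivariant rational map
\[
f\colon B\dashrightarrow V,
\]
where $V$ is a variety of dimension $\dim B-e$ with a free action of $G\cap B$. Here $G\cap B$ acts on $B$ by translations.

We first check that $A$ is admissible; compare \cite[Lemma 2.2]{BR97}. Choose $K_0$ and $L_0$ as in the definition of $\ed(\alpha)$, and let $L\supset L_0$ be the algebraic closure of $K_0$ in $k(A)$. It is finitely generated over $k$, of transcendence degree $\dim A-e$. The group $G$ fixes $K_0$, so it acts on $L$. This action is faithful, since $L$ and $k(A')=k(A)^G$ generate $k(A)$. To get $V$, take an affine model of $L$ on which $G$ acts and remove the fixed points of the nontrivial elements.

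Now let $B$ be admissible of least dimension, with $f\colon B\dashrightarrow V$ as above. Replacing $V$ by its smooth locus, we may assume that $V$ is open in a smooth projective variety $Y$. We claim that
\begin{equation}\label{eq:noforms}
H^0(Y,\Omega_Y^i)=0\quad\text{for all } i>0.
\end{equation}

Suppose not. Let $U\subset B$ be a dense open set on which $f$ is a smooth morphism to $V$, and let $C\subsetneq B$ be given by Proposition~\ref{prop:forms}. Fix $b\in U$ and consider
\[
g\colon C\cap(U-b)\to V,\qquad g(c):=f(b+c).
\]
The fibers of $f|_U$ have pure dimension $e$, and any of their components that meets $b+C$ is contained in $b+C$. So the nonempty fibers of $g$ have dimension $e$, and the closure $V'\subset V$ of the image of $g$ has dimension $\dim C-e$. As a rational map on $C$, $g$ is $(G\cap C)$-equivariant. Thus $G\cap C$ preserves $V'$, and it acts freely there since it does so on $V$. Hence $C$ is admissible. This contradicts the choice of $B$ and proves \eqref{eq:noforms}.

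By \eqref{eq:noforms} and (a), $\chi(Y,\cO_Y)=1$. For any prime $p$, the group $G\cap B$ acts faithfully on $k(Y)$ and contains $(\bZ/p)^r$ with $r=\rank_p(G\cap B)$. Proposition~\ref{prop:rank} gives $\dim Y\geq\frac{p-1}{p}r$. Since $\dim Y=\dim B-e$, we conclude that
\[
\ed(\alpha)=\dim A-\dim B+\dim Y\geq\dim A-\dim B+\tfrac{p-1}{p}\rank_p(G\cap B).\qedhere
\]
\end{proof}

\section{Other abelian $p$-groups}\label{sec:other}

For a finite abelian group $G$ with invariant factors $q_1\mid\dots\mid q_r$, Loginov \cite{Log26} considers the number
\[
c(G):=\sum_{i=1}^r\Bigl(1-\frac1{q_i}\Bigr).
\]
Working over $\bC$, he shows that $G$ acts faithfully on some rationally connected variety of dimension $n$ whenever $c(G)\leq n$. He proves the converse for $n\leq3$ and asks whether it always holds \cite[Theorem 1.2, Proposition 1.7, Question 1.8]{Log26}. For elementary abelian $p$-groups the converse is the bound of Koll\'ar and Zhuang. The method of Section~\ref{sec:groups} gives it for all abelian $p$-groups, because a smooth projective rationally connected variety has $\chi(\cO)=1$.

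\begin{prop}\label{prop:refined}
Let $Y$ be a smooth projective variety of dimension $n$ with $p\nmid\chi(Y,\cO_Y)$. If a finite abelian $p$-group $G$ acts faithfully on $k(Y)$ by $k$-automorphisms, then $c(G)\leq n$.
\end{prop}

\begin{proof}
Set $q:=q_r$ and $w_i:=q/q_i$. Repeat the proof of Proposition~\ref{prop:rank} with $h_i:=u_i^{q_i}$, with $0\leq a_i<q_i$, and with $q$th roots of the local coordinates. Since $(\varphi u^a)^q=\varphi^q\prod_ih_i^{w_ia_i}$, formula \eqref{eq:sum} becomes
\[
\chi(Y,\cO_Y)=\sum_aP\bigl(\lfloor\ell_1(wa)/q\rfloor,\dots,\lfloor\ell_s(wa)/q\rfloor\bigr),
\qquad wa:=(w_1a_1,\dots,w_ra_r).
\]
We have $\binom{\lfloor x/q\rfloor}{d}\equiv\binom{x}{qd}\pmod p$, by the same proof as for \eqref{eq:lucas}. So the summand is congruent modulo $p$ to $Q(wa)$, with $Q$ integer-valued on $\bZ^r$ of degree $\leq qn$. Expanding $Q$, and using $p\nmid\chi(Y,\cO_Y)$, we find $c_1,\dots,c_r\geq 0$ with $\sum_ic_i\leq qn$ such that
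\[
\prod_{i=1}^r\ \sum_{a_i=0}^{q_i-1}\binom{w_ia_i}{c_i}\not\equiv0\pmod p.
\]
Modulo $p$, the $i$th factor is the coefficient of $t^{c_i}$ in
\[
\sum_{a_i=0}^{q_i-1}(1+t)^{w_ia_i}=\frac{(1+t)^q-1}{(1+t)^{w_i}-1}=t^{q-w_i}\in\bF_p[t].
\]
Therefore $c_i=q-w_i$ for all $i$, and $c(G)=\frac1q\sum_ic_i\leq n$.
\end{proof}

Using this in the last paragraph of Section~\ref{sec:proof} gives the following.

\begin{cor}
In Theorem~\ref{thm:main}, the term $\frac{p-1}{p}\rank_p(\ker(\alpha)\cap B)$ can be replaced by $c(G_p)$, where $G_p$ is the Sylow $p$-subgroup of $\ker(\alpha)\cap B$.\qed
\end{cor}

The new term is strictly larger unless $G_p$ is elementary. Our argument works with one prime at a time, so it does not settle Loginov's question for groups whose order has several prime factors.

\begin{thebibliography}{FKW24}

\bibitem[BR97]{BR97}
J.~Buhler and Z.~Reichstein, \emph{On the essential dimension of a finite group}, Compositio Math. \textbf{106} (1997), 159--179.

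\bibitem[Dol25]{Dol25}
I.~Dolgachev, \emph{The essential and Cremona dimensions of a group}, arXiv:2507.15096.

\bibitem[EV92]{EV92}
H.~Esnault and E.~Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar, vol.~20, Birkh\"auser, 1992.

\bibitem[FKW24]{FKW24}
B.~Farb, M.~Kisin and J.~Wolfson, \emph{Essential dimension via prismatic cohomology}, Duke Math. J. \textbf{173} (2024), 3059--3106.

\bibitem[FS22]{FS22}
N.~Fakhruddin and R.~Saini, \emph{Finite groups scheme actions and incompressibility of Galois covers: beyond the ordinary case}, Doc. Math. \textbf{27} (2022), 151--182.

\bibitem[GHS03]{GHS03}
T.~Graber, J.~Harris and J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem[Hau19]{Hau19}
O.~Haution, \emph{Fixed point theorems involving numerical invariants}, Compos. Math. \textbf{155} (2019), 260--288.

\bibitem[Hau26]{Hau26}
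O.~Haution, \emph{Essential $p$-dimension and Chern numbers}, arXiv:2608.08877.

\bibitem[Kle66]{Kle66}
S.~Kleiman, \emph{Toward a numerical theory of ampleness}, Ann. of Math. (2) \textbf{84} (1966), 293--344.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics, vol.~134, Cambridge University Press, 1998.

\bibitem[KZ26]{KZ26}
J.~Koll\'ar and Z.~Zhuang, \emph{Essential dimension of isogenies}, Pure Appl. Math. Q. \textbf{22} (2026), 675--690. Numbering as in arXiv:2402.15362.

\bibitem[Log26]{Log26}
K.~Loginov, \emph{Finite abelian groups acting on rationally connected threefolds III: Classification}, arXiv:2611.28885.

\bibitem[Par91]{Par91}
R.~Pardini, \emph{Abelian covers of algebraic varieties}, J. Reine Angew. Math. \textbf{417} (1991), 191--213.

\bibitem[Wil06]{Wil06}
R.~M.~Wilson, \emph{A lemma on polynomials modulo $p^m$ and applications to coding theory}, Discrete Math. \textbf{306} (2006), 3154--3165.

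\bibitem[Xu20]{Xu20}
J.~Xu, \emph{A remark on the rank of finite $p$-groups of birational automorphisms}, C. R. Math. Acad. Sci. Paris \textbf{358} (2020), 827--829.

\end{thebibliography}

\end{document}
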